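\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
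\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bCoh}{\mathbf{Coh}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\sU}{\mathsf U}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\ps}{\mathsf p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pull}{\mathrm{pull}}
\newcommand{\pr}{\mathrm{pr}}

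\title{Derived gauge origami on curves in a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monavari expressed the gauge origami partition function of two intersecting affine lines as a plethystic exponential. We lift this formula from Euler characteristics to cohomology sheaves, and extend it to every coherent sheaf without zero-dimensional subsheaves on every smooth quasi-projective surface. The higher direct images of the structure sheaf of the derived Quot scheme form the symmetric power of an explicit graded algebra on the Fitting support. For a curve $C$ in a projective surface, we prove that the same formula holds for global cohomology in all lengths if and only if the Hilbert scheme of curves is smooth at $C$ and $h^0(\cO_C)$ is constant nearby. It fails for a smooth elliptic curve on a ruled surface.
\end{abstract}

\maketitle

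\section{Introduction}

\subsection{Overview}
Let $\cE_{\overline r}=(\cO/x_1)^{r_1}\oplus(\cO/x_2)^{r_2}$, a sheaf on the complex affine plane. Motivated by Nekrasov's gauge origami, Monavari \cite{Mon} equipped its Quot schemes of points with virtual structure sheaves and proved the torus-equivariant identity
\begin{equation}\label{eq:mon}
\sum_{n\ge0}q^n\chi\big(\mathrm{Quot}(\cE_{\overline r},n),\cO^{\vir}\big)=\Exp\left(q\,\frac{(1-t_1t_2)(1-t_1^{r_1}t_2^{r_2})}{(1-t_1)(1-t_2)}\right),
\end{equation}
where $\Exp$ is the plethystic exponential. The proof depends on isolated fixed points and on the torus scaling the summands of $\cE_{\overline r}$. The same paper proposes replacing the two axes by a divisor with smooth components in a projective surface.

The right-hand side of \eqref{eq:mon} is the character of a graded symmetric algebra. We realise this algebra geometrically, for arbitrary curves and sheaves. We obtain:
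\begin{itemize}
\item all higher direct images of the derived structure sheaf along the Quot-to-Chow morphism, see Theorem~\ref{thm:main};
\item a closed formula for the partition function, and the individual cohomology groups behind \eqref{eq:mon}, see Corollaries~\ref{cor:affine} and~\ref{cor:Z};
\item for projective surfaces, a necessary and sufficient condition for global cohomology to be a symmetric algebra, see Theorem~\ref{thm:compact}.
\end{itemize}

\subsection{The moduli space}
Let $S$ be a smooth connected quasi-projective surface over $\BC$, with canonical bundle $\omega$. We call a coherent sheaf $\cE\neq0$ \emph{admissible} if it has no nonzero zero-dimensional subsheaf. By the Auslander--Buchsbaum formula, this means that it has local resolutions
\[
0\to\cO^a\xrightarrow{\ \phi\ }\cO^b\to\cE\to0.
\]
Let $D\subset S$ be the subscheme defined by the zeroth Fitting ideal of $\cE$. If $\rk\cE>0$, then $D=S$. If $\rk\cE=0$, then $D$ is the curve $\det\phi=0$, which we also denote by $C$. This curve may be singular, reducible and non-reduced.

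Let $\bM_n$ be the derived Quot scheme of length $n$ quotients of $\cE$, let $\cM_n$ be its classical truncation, and let $\rho\colon\cM_n\to\Sym^nS$ be the Quot-to-Chow morphism. Then $\bM_n$ is quasi-smooth of virtual dimension $n\rk\cE$. For $\cE_{\overline r}$ it induces the virtual structure sheaf of \cite{Mon}.

For a graded sheaf $\cF$ on $S$, we write $\cF^{(n)}$ for the $\mathfrak S_n$-invariant direct image of $\cF^{\boxtimes n}$ on $\Sym^nS$. Gradings are cohomological and all symmetric powers obey the Koszul sign rule. Put
\[
\cA=\cO_S\oplus\omega[1],\qquad \cA_D=\cA|_D .
\]

\begin{theorem}[Section~\ref{sec:direct}]\label{thm:main}
For every admissible $\cE$ and every $n\ge0$, there is a canonical isomorphism of sheaves of graded algebras on $\Sym^nS$
\[
R^\bullet\rho_*\cO_{\bM_n}\cong\cA_D^{(n)}.
\]
In particular $R^i\rho_*\cO_{\bM_n}=0$ unless $-n\le i\le0$, and $R^0\rho_*\cO_{\bM_n}=\cO_{\Sym^nD}$.
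\end{theorem}

The answer depends on $\cE$ only through $D$. Admissibility cannot be dropped: if $\cE$ is the structure sheaf of a point, then $\bM_2$ is empty while $\cA_D^{(2)}\ne0$.

\subsection{Partition function}
When the support is affine, the theorem gives every cohomology group.

\begin{corollary}\label{cor:affine}
If $D$ is affine, then $H^i(\bM_n,\cO)=0$ unless $-n\le i\le 0$, and canonically
\[
H^{-k}(\bM_n,\cO)\cong\Sym^{n-k}H^0(\cO_D)\otimes\Lambda^kH^0(\omega|_D),\qquad 0\le k\le n.
\]
\end{corollary}

For $\cE_{\overline r}$ we have $H^0(\cO_D)=\BC[x_1,x_2]/(x_1^{r_1}x_2^{r_2})$, and $\omega$ has character $t_1t_2$. The alternating sum of the characters of these groups is \eqref{eq:mon}.

In general, let a torus, possibly trivial, act on $S$, on $\cE$ and on a line bundle $L$. For characters to be defined, we assume that $D$ is equivariantly proper over an affine scheme which some one-parameter subgroup contracts to a point. This includes every proper $D$, and the standard action on $\BA^2$.

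\begin{corollary}\label{cor:Z}
Under these assumptions,
\[
\sum_{n\ge0}q^n\chi\big(\cM_n,\cO^{\vir}\otimes\rho^*L^{(n)}\big)=\Exp\Big(q\big(\chi(D,L)-\chi(D,L\otimes\omega)\big)\Big).
\]
If $\rk\cE=0$ and $C$ is proper, then $\sum_nq^n\deg[\cM_n]^{\vir}=(1-q)^{K_S\cdot C}$.
\end{corollary}

Write $\mathcal Z_D(L)$ for the first series. A decomposition $C=C'+C''$ into effective divisors gives $\mathcal Z_C(L)=\mathcal Z_{C'}(L(-C''))\,\mathcal Z_{C''}(L)$. This extends the factorisation into rank one theories in \cite{Mon}.

\subsubsection{Strategy of the proof}
The Quot scheme is open in the stack of all maps $\cE\to Q$, which we stratify by the length $k$ of the cokernel. In positive rank the strata with $k>0$ carry no local cohomology. In rank zero the $k$-th stratum contributes a Cohen--Macaulay module of dimension $n+k$. These dimensions are distinct, which forces all connecting maps to vanish. It follows that $R^\bullet\rho_*\cO_{\bM_n}$ is a Cohen--Macaulay quotient of $\cA^{(n)}$. Such a quotient is determined over the locus of distinct points, where the problem reduces to $n=1$.

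\subsection{Compact curves}
Let $S$ be projective, and put $\sB=H^\bullet(\cO_D)\oplus H^\bullet(\omega|_D)[1]$. Theorem~\ref{thm:main} suggests an isomorphism of graded vector spaces
\begin{equation}\label{eq:global}
H^\bullet(\bM_n,\cO)\cong\Sym^n\sB .
\end{equation}
Whether it exists is decided by the deformation theory of the support.

\begin{theorem}[Section~\ref{sec:compact}]\label{thm:compact}
Let $S$ be projective and $\cE$ admissible. If $\rk\cE>0$, then \eqref{eq:global} holds for all $n$. If $\rk\cE=0$, then \eqref{eq:global} holds for all $n$ if and only if both of the following hold:
\begin{enumerate}
\item the Hilbert scheme of curves in $S$ is smooth at $[C]$;
\item the function $C'\mapsto h^0(\cO_{C'})$ is constant near $[C]$.
\end{enumerate}
\end{theorem}

Both conditions hold for every curve when $H^1(\cO_S)=0$. Indeed, the Hilbert scheme is then a disjoint union of linear systems, and $h^0(\cO_{C'})=1+h^1(\cO_S(-C'))$. In Section~\ref{sec:example} we give a smooth curve for which \eqref{eq:global} fails for every $n\ge2$. Hence Theorem~\ref{thm:main} cannot in general be strengthened to an isomorphism of complexes. We do not compute the global cohomology in the cases where \eqref{eq:global} fails.

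\subsection{Earlier work}
Numerical virtual invariants of Quot schemes of locally free or torsion-free sheaves on surfaces are computed in \cite{OP,AJLOP,Boj}. Formulas for individual cohomology groups in terms of symmetric and exterior powers are due to Scala \cite{Sca} for Hilbert schemes of surfaces. For Quot schemes of smooth curves they were conjectured in \cite{OS} and proved in \cite{MN}. Stark \cite{Sta} considers the classical structure sheaf for locally free $\cE$.

The weight computation in Section~\ref{sec:strata} follows Teleman \cite{Tel} and Halpern-Leistner \cite{HL}. Plethystic exponentials appear as wall-crossing factors for vortices in \cite{HYY}. Proposition~\ref{prop:HC} is the derived Harish-Chandra isomorphism for $\mathfrak{gl}_n$, conjectured by Berest, Felder and Ramadoss \cite{BFR}. Li, Nadler and Yun \cite{LNY} deduce its analogue for reductive groups from a universal form of Bezrukavnikov's equivalence. We include a direct proof of the case we need. The derived support map used in Section~\ref{sec:compact} extends that of Knudsen and Mumford \cite{KM}, and also appears in work of Toda \cite{Toda}.

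\section{Moduli space}

\subsection{Derived Quot scheme}
Let $\bCoh_n$ be the derived stack of length $n$ sheaves on $S$. The derived scheme $\bM_n$ parametrises families $Q$ in $\bCoh_n$ with a map $\cE\to Q$ that is surjective on $\cH^0$. Its tangent complex at a quotient with kernel $K$ is $R\Hom(K,Q)$, see \cite{CFK1,MPR}. Since $K$ is again admissible, this complex has cohomology in degrees $0$ and $1$ only. So $\bM_n$ is quasi-smooth, and its virtual structure sheaf is $\cO^{\vir}=\sum_j(-1)^j[\cH^j(\cO_{\bM_n})]$, see \cite{CFK2}.

We regard $\cO_{\bM_n}$ as a sheaf of dg algebras on the topological space of $\cM_n$, and push it forward along $\rho$. Let $c\colon\mathrm{Coh}_n\to\Sym^nS$ be the support map of the classical stack \cite{FR}. Locally on $\Sym^nS$ this stack is the quotient of an affine scheme by $\mathrm{GL}_n$, so $c_*$ is exact on quasi-coherent sheaves. Therefore $R^0c_*\cO_{\bCoh_n}=c_*\cO_{\mathrm{Coh}_n}$ is an $\cO_{\Sym^nS}$-algebra, and through it $\cO_{\Sym^nS}$ acts on the spectral sequence
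\[
R^p\rho_*\cH^q(\cO_{\bM_n})\Rightarrow R^{p+q}\rho_*\cO_{\bM_n}.
\]
As $\rho$ is proper, the sheaves $R^i\rho_*\cO_{\bM_n}$ are coherent. They commute with \'etale base change, and in equivariant $K$-theory
\begin{equation}\label{eq:Kclass}
\rho_*\cO^{\vir}=\sum_i(-1)^i[R^i\rho_*\cO_{\bM_n}].
\end{equation}

Let $\bS$ be the derived Quot scheme of length one quotients of $\cO_S$, so that $\bCoh_1=\bS\times B\mathbb G_m$. Its truncation is $S$ and its obstruction bundle is $\omega^{-1}$. Thus $\cH^\bullet(\cO_{\bS})=\cA$. The direct sum map $\bS^n\to\bCoh_n$ and the forgetful map $\bM_n\to\bCoh_n$ give homomorphisms
\begin{equation}\label{eq:maps}
\cA^{(n)}\xleftarrow{\ \res\ }R^\bullet c_*\cO_{\bCoh_n}\xrightarrow{\ \pull\ }R^\bullet\rho_*\cO_{\bM_n}.
\end{equation}

\subsection{Quiver model}\label{sec:quiver}
Let $S=\BA^2=\Spec\BC[x,y]$, and let $\cE$ be the cokernel of an injective $b\times a$ polynomial matrix $\phi$. Lift its entries to elements $\tilde\phi_{ji}\in\BC\langle x,y\rangle$. Put $V=\BC^n$, $G=\mathrm{GL}(V)$, $\fg=\End(V)$ and $\sR_n=\fg^2\times V^b$. The trivial bundle $\cV=\fg\oplus V^a$ on $\sR_n$ has the invariant section
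\[
s(B_1,B_2,v_1,\dots,v_b)=\Big([B_1,B_2],\ \big(\textstyle\sum_j\tilde\phi_{ji}(B_1,B_2)v_j\big)_{1\le i\le a}\Big).
\]
Let $\sK_n=\Lambda^\bullet\cV^*$ be its Koszul complex, in non-positive degrees. Let $\sU_n\subset\sR_n$ be the open set where the $v_j$ generate $V$ under $B_1,B_2$.

\begin{prop}
The stack $\bCoh_n$ is the quotient by $G$ of the derived zero locus of $[B_1,B_2]$ in $\fg^2$. The scheme $\bM_n$ is the quotient by $G$ of the derived zero locus of $s$ in $\sU_n$.
\end{prop}

\begin{proof}
The dg algebra $\tilde R=\BC\langle x,y,\theta\rangle$ with $d\theta=[x,y]$ is a cofibrant resolution of $\BC[x,y]$. This gives the first claim. The cone of $\tilde\phi\colon\tilde R^a\to\tilde R^b$ is a semi-free resolution of $\cE$. So a map from $\cE$ to a family of modules consists of $b$ vectors and null-homotopies of the $a$ relations. Surjectivity is the condition defining $\sU_n$.
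\end{proof}

For $\cE_{\overline r}$, with its diagonal presentation, $s$ is the section used in \cite{Mon}.

\subsection{Reduction to the plane}\label{sec:reduction}

\begin{lemma}\label{lem:etale}
Let $\cE$ be admissible and let $\Pi\subset S$ be finite. After shrinking $S$ around $\Pi$, there are an \'etale map $g\colon S\to\BA^2$, injective on $\Pi$, and an injective polynomial matrix $\phi'$ with $\cE\cong g^*\coker\phi'$.
\end{lemma}

\begin{proof}
We may assume that $S=\Spec R$ is closed in an affine space and that $\cE=\coker\phi$, with $\phi\colon R^a\to R^b$ injective. Choose a nonzero maximal minor $h_0$ of $\phi$ and a matrix $\psi$ with $\psi\phi=h_0\cdot\mathrm{id}$; take $h_0=1$ if $a=0$. Choose $0\ne h_1\in R$ vanishing on $\Pi$, and put $h=h_0h_1$.

Let $g=(x,y)$ be a general linear projection. Then $g$ is \'etale at $\Pi$, the function $x$ is finite on the curve $\{h=0\}$, and $y$ is injective on the finite set $\{h=0\}\cap x^{-1}(x(\Pi))$. Thus $R/h$ is a finite $\BC[x,y]$-algebra whose fibre over $g(p)$ is $\BC$ for each $p\in\Pi$. By Nakayama's lemma, the cokernel of $\BC[x,y]\to R/h$ is killed by a polynomial $w$ with no zero on $g(\Pi)$.

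It follows that there is a matrix $\epsilon$ over $R$ for which
\[
\phi'=w\phi+h\epsilon=(w+h_1\epsilon\psi)\phi
\]
has entries in $\BC[x,y]$. The matrix $w+h_1\epsilon\psi$ is invertible near $\Pi$, so $\phi$ and $\phi'$ have isomorphic cokernels there.
\end{proof}

Given such a map $g$, let $W\subset\Sym^nS$ be the open set of cycles on whose support $g$ is injective. The map $W\to\Sym^n\BA^2$ is \'etale. The functor $g_*$ identifies $\bCoh_n(S)|_W$ with the base change of $\bCoh_n(\BA^2)$ to $W$, since it is bijective on points and preserves all Ext groups. By adjunction it identifies the derived Quot schemes as well. The maps \eqref{eq:maps} and $\cA^{(n)}\to\cA_D^{(n)}$ are compatible with this base change. Local statements about them can therefore be checked in the quiver model.

\section{The partition function}

Until Section~\ref{sec:direct} we work in the setting of Section~\ref{sec:quiver}. Put
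\[
\sC_n=\big(\cO(\fg^2)\otimes\Lambda^\bullet\fg^*\big)^G=R\Gamma(\bCoh_n,\cO),\qquad
\sZ_n=R\Gamma(\sU_n,\sK_n)^G=R\Gamma(\bM_n,\cO),
\]
with $\sC_0=\sZ_0=\BC$. These are complexes of modules over the polynomial ring in $2n$ variables
\[
\sP_n=\BC[\tr B_1^i,\ \tr B_2^i: 1\le i\le n].
\]
Restriction to block diagonal matrices gives finite maps $\sP_n\to\sP_{n-k}\otimes\sP_k$.

The module $H^\bullet(\sC_n)$ is finite over $\sP_n$. Indeed, it is finite over the invariant ring of the commuting scheme. That ring is finite over $\sP_n$ by Hilbert's criterion, because commuting nilpotent matrices lie in the null cone.

\subsection{Unstable strata}\label{sec:strata}
Let $\Sigma_k\subset\sR_n$ be the locus where the $v_j$ generate a subspace of codimension $k$. For $0\le l\le m\le n$, put
\[
\sL_{l,m}=R\Gamma_{\Sigma_l\cup\dots\cup\Sigma_m}(\sR_n,\sK_n)^G.
\]
For $l\le k<m$ there are exact triangles
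\begin{equation}\label{eq:triangle}
\sL_{k+1,m}\to\sL_{l,m}\to\sL_{l,k}.
\end{equation}
The centre of $G$ has weight $-1$ on the coordinates of the $v_j$ and on the Koszul generators dual to $V^a$, and weight $0$ on the other generators. Hence $\sL_{0,n}=\sC_n$. The map $\sL_{0,n}\to\sL_{0,0}=\sZ_n$ induces $\pull$.

\begin{prop}\label{prop:strata}
If $b>a$, then $\sL_{k,k}=0$ for $k\ge1$. If $b=a$, then for every $k$ there is a $\sP_n$-linear quasi-isomorphism $\sL_{k,k}\simeq\sZ_{n-k}\otimes\sC_k$.
\end{prop}

\begin{proof}
Write $V=V'\oplus V''$ with $\dim V''=k$. Let $P\subset G$ be the stabiliser of $V'$. It has Lie algebra $\fp$, nilradical $\fn=\Hom(V'',V')$ and Levi subgroup $G'=\mathrm{GL}(V')\times\mathrm{GL}(V'')$. Weights will refer to the central cocharacter $\lambda$ of $G'$ which has weight $0$ on $V'$ and $1$ on $V''$.

The points whose vectors generate exactly $V'$ form the variety
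\[
T=F\times\fn^2,\qquad F=\sU_{n-k}\times\End(V'')^2,
\]
and $\lambda$ fixes $F$ pointwise. Let $\Omega=\Sigma_0\cup\dots\cup\Sigma_k$. The variety $G\times_PT$ parametrises points of $\Omega$ together with an invariant subspace of dimension $n-k$ containing the $v_j$. Such a subspace must be the one generated by the $v_j$, also in families. So $G\times_PT\to\Omega$ is a proper monomorphism, and $\Sigma_k=G\times_PT$ is smooth and closed in $\Omega$. Its normal bundle $\cN$ fits into an exact sequence
\[
0\to\fg/\fp\to(\fg/\fp)^2\oplus(V'')^b\to\cN|_F\to0.
\]
Thus $\cN|_F$ has pure weight $1$ and rank $d=k(n-k)+kb$. The bundle $\cV|_F$ has weights $-1,0,1$. Its weight $1$ part is $\cV_+=\fg/\fp\oplus(V'')^a$, of rank $e=k(n-k)+ka$.

Let $\cG$ be a bounded complex of equivariant bundles on $\Sigma_k$ such that $\cG|_F$ has non-negative weights. We claim that restriction gives
\begin{equation}\label{eq:weights}
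R\Gamma(\Sigma_k,\cG)^G\simeq R\Gamma\big(F,(\cG|_F)^\lambda\big)^{G'}.
\end{equation}
It suffices to treat a single bundle. The left side is the $P$-equivariant cohomology of $\cG|_T$. It is therefore the $G'$-invariant hypercohomology on $F$ of the Chevalley--Eilenberg complex $\Lambda^\bullet\fn^*\otimes\pr_{F*}(\cG|_T)$, to which only weight zero contributes. Both $\fn^*$ and the fibre coordinates of $T\to F$ have weight $1$. So the weight zero part is $(\cG|_F)^\lambda$, as claimed.

Now
\[
\sL_{k,k}=R\Gamma\big(\Omega,\sK_n\otimes\cH^d_{\Sigma_k}(\cO_\Omega)\big)^G[-d].
\]
The local cohomology sheaf has an exhaustive increasing filtration with quotients $\det\cN\otimes\Sym^j\cN$, for $j\ge0$. On $F$, all weights of $\sK_n\otimes\det\cN\otimes\Sym^j\cN$ are at least
\[
d+j-e=j+k(b-a).
\]
By \eqref{eq:weights}, the $j$-th quotient contributes nothing when this number is positive. This proves the first assertion.

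If $a=b$, only $j=0$ contributes. On $F$ the section $s$ takes values in
\[
\cV^\lambda=\End(V')\oplus(V')^a\oplus\End(V''),
\]
where it is the sum of the section defining $\sK_{n-k}$ and the commutator on $V''$. The weight zero part of $(\sK_n\otimes\det\cN)|_F[-d]$ is the Koszul complex of this section, tensored with $\det\cN\otimes\det\cV_+^*[e-d]$. Here $e=d$, and $\det\cN|_F\cong\det\cV_+$ equivariantly. The second assertion follows from \eqref{eq:weights} and the K\"unneth formula.
\end{proof}

We say that a finite $\sP_n$-module has depth $\ge d$ if it does at every maximal ideal. We call it Cohen--Macaulay of dimension $d$ if moreover its dimension is at most $d$; the zero module is allowed. These notions are unchanged by finite ring maps, and depths and dimensions add under $\otimes_\BC$. All associated primes of a module of depth $\ge d$ have dimension $\ge d$. Hence
\begin{equation}\label{eq:hom}
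\Hom(M',M)=0\quad\text{if $\dim M'<d$ and $M$ has depth $\ge d$.}
\end{equation}

\begin{lemma}\label{lem:depth}
Suppose that $H^\bullet(\sL_{k,k})$ is Cohen--Macaulay of dimension $n+k$ for $l\le k\le m$. Then $H^\bullet(\sL_{l,m})$ is an iterated extension of these modules. In particular it has depth $\ge n+l$ and dimension $\le n+m$.
\end{lemma}

\begin{proof}
Use descending induction on $l$. The connecting map $H^\bullet(\sL_{l,l})\to H^{\bullet+1}(\sL_{l+1,m})$ of \eqref{eq:triangle} vanishes by \eqref{eq:hom}.
\end{proof}

\subsection{Distinct eigenvalues}
For a unital graded-commutative $\BC$-algebra $A$, we identify $\Sym^nA$ with $(A^{\otimes n})^{\mathfrak S_n}$. This algebra is generated by the \emph{power sums}
\[
\ps(h)=\sum_{i=1}^n1^{\otimes(i-1)}\otimes h\otimes1^{\otimes(n-i)},\qquad h\in A,
\]
as one sees by induction on the number of tensor factors different from $1$.

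From now on $A=H^\bullet(\sC_1)=\BC[x,y]\otimes\Lambda[\theta]$, with $\theta$ in degree $-1$. Then $\Sym^nA$ is a projective $\sP_n$-module, being a summand of $A^{\otimes n}$. Let $\delta\in\sP_n$ be the discriminant of $B_1$.

\begin{lemma}\label{lem:generic}
The map $\res\colon H^\bullet(\sC_n)\to\Sym^nA$ is surjective, and becomes bijective after inverting $\delta$. If $a=b$ and $f=\det\phi$, then after inverting $\delta$ the map $\pull$ is identified with $\Sym^nA\to\Sym^n(A/f)$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the matrix of Koszul generators, so that $d\Theta=[B_1,B_2]$. For any linear combination $M$ of $B_1$ and $B_2$ we have $\tr(M^j[B_1,B_2])=0$. So $\tr M^j$ and $\tr(M^j\Theta)$ are cocycles. Their images span the space of power sums, because powers of linear forms span $\BC[x,y]$. This proves surjectivity.

Where $\delta\ne0$ we may take $B_1=\mathrm{diag}(x_1,\dots,x_n)$ and replace $G$ by the normaliser of the diagonal torus. The off-diagonal entries $(x_i-x_j)(B_2)_{ij}$ of the commutator form a regular sequence cutting out the locus where $B_2$ is diagonal. Eliminating them identifies $\sK_n$ with $\sK_1^{\boxtimes n}$ on that locus, whose intersection with $\sU_n$ is $\sU_1^n$. Thus, after inverting $\delta$, the map $\sC_n\to\sZ_n$ is the $n$-th symmetric power of $\sC_1\to\sZ_1$.

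It remains to compute $\sZ_1$ when $a=b$. Apart from the factor $\Lambda[\theta]$, it is the cohomology of the Koszul complex of $b$ linear forms on $\BA^2\times\BP^{b-1}$. Only the terms $\cO$ and $\cO(-b)$ contribute, so the result is the cone of a map $\cO_{\BA^2}\to\cO_{\BA^2}$. For the universal $b\times b$ matrix, this map is a polynomial of degree $b$ vanishing exactly on singular matrices. It is therefore a nonzero multiple of the determinant, and $H^\bullet(\sZ_1)=A/f$.
\end{proof}

\subsection{Commuting matrices}

\begin{prop}\label{prop:HC}
The map $\res\colon H^\bullet(\sC_n)\to\Sym^nA$ is an isomorphism.
\end{prop}

\begin{proof}
We use induction on $n\ge1$. By Lemma~\ref{lem:generic}, the kernel of $\res$ is the submodule $\mathsf T$ of $\delta$-power torsion, and we must show that $\mathsf T=0$.

We apply Proposition~\ref{prop:strata} to a single line, that is, to $a=b=1$ and $\phi=y$. The classical Quot scheme of length $m$ is then
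\[
\mathrm{Hilb}^m(\BA^1)=\Spec\sP'_m,\qquad \sP'_m=\BC[\tr B_1^i:1\le i\le m].
\]
When a section on a smooth variety has smooth zero scheme, its Koszul cohomology sheaves are locally free on that scheme. So $H^\bullet(\sZ_m)$ is a finite projective $\sP'_m$-module.

For $k<n$, induction now shows that $H^\bullet(\sL_{k,k})=H^\bullet(\sZ_{n-k})\otimes\Sym^kA$ is projective over the domain $\sP'_{n-k}\otimes\sP_k$, in which $\delta\neq0$. This module is thus Cohen--Macaulay of dimension $n+k$ and has no $\delta$-torsion. By Lemma~\ref{lem:depth}, $H^\bullet(\sL_{0,n-1})$ has no $\delta$-torsion and has dimension less than $2n$.

Since $\sL_{n,n}\simeq\sC_n$, the triangle $\sL_{n,n}\to\sC_n\to\sL_{0,n-1}$ gives a $\sP_n$-linear endomorphism $g$ of $H^\bullet(\sC_n)$ with
\[
\coker g\subset H^\bullet(\sL_{0,n-1}).
\]
By the dimension bound, $g$ becomes surjective over the fraction field of $\sP_n$, hence bijective. It is therefore injective on the torsion-free module $H^\bullet(\sC_n)/\mathsf T=\Sym^nA$. Consequently $\mathsf T/g\mathsf T$ embeds in $\coker g$. The latter has no $\delta$-torsion, so $\mathsf T=g\mathsf T$.

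Finally, give the entries of $B_1,B_2$ internal degree $1$ and those of $v_1$ degree $0$. Give each Koszul generator the degree of its differential. For $k=n$, the factor $\det\cN\otimes\det\cV_+^*$ in the proof of Proposition~\ref{prop:strata} has internal degree $n$. So $g$ raises this degree by $n$. As $\mathsf T$ is graded and bounded below, it is zero.
\end{proof}

\subsection{The direct images}\label{sec:direct}
We prove the following precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $\cE$ be an admissible sheaf on $S$. In \eqref{eq:maps}, the map $\res$ is an isomorphism. The map $\pull\circ\res^{-1}$ is surjective and has the same kernel as $\cA^{(n)}\to\cA_D^{(n)}$.
\end{theorem}

\begin{proof}
By Section~\ref{sec:reduction} we may work in the quiver model. Proposition~\ref{prop:HC} gives the first assertion. If $b>a$, then $\sL_{1,n}=0$ by Proposition~\ref{prop:strata}, so $\pull$ is an isomorphism.

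Let $a=b$ and $f=\det\phi$. After a linear change of coordinates, $x$ is non-constant on each component of $C$. Then $\delta$ cuts out a subset of dimension less than $n$ in $C^n$. We use induction on $n\geq 1$. For $1\le k\le n$,
\[
H^\bullet(\sL_{k,k})=\Sym^{n-k}(A/f)\otimes\Sym^kA
\]
is a summand of $(A/f)^{\otimes(n-k)}\otimes A^{\otimes k}$, so it is Cohen--Macaulay of dimension $n+k$. By Lemma~\ref{lem:depth}, $H^\bullet(\sL_{1,n})$ has depth $\ge n+1$.

The module $H^\bullet(\sZ_n)$ is supported on the image of $C^n$, so its dimension is at most $n$. By \eqref{eq:hom}, the connecting map of $\sL_{1,n}\to\sC_n\to\sZ_n$ vanishes. We obtain an exact sequence
\[
0\to H^\bullet(\sL_{1,n})\to\Sym^nA\to H^\bullet(\sZ_n)\to0.
\]
The middle term has depth $2n$, so the depth lemma shows that $H^\bullet(\sZ_n)$ has depth $\ge n$.

Thus $H^\bullet(\sZ_n)$ and $\Sym^n(A/f)$ are both quotients of $\Sym^nA$ of depth $\ge n$, supported on the image of $C^n$. By \eqref{eq:hom}, neither has $\delta$-torsion. By Lemma~\ref{lem:generic} they agree as quotients after inverting $\delta$. Hence the two kernels coincide.
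\end{proof}

\subsection{Virtual invariants}
The theorem and the K\"unneth formula give a multiplicative spectral sequence
\begin{equation}\label{eq:ss}
E_2^{p,q}=H^p(\Sym^nS,R^q\rho_*\cO_{\bM_n})\Rightarrow H^{p+q}(\bM_n,\cO),\qquad E_2=\Sym^nH^\bullet(\cA_D).
\end{equation}

\begin{proof}[Proof of Corollaries~\ref{cor:affine} and~\ref{cor:Z}]
If $D$ is affine, \eqref{eq:ss} is concentrated in $p=0$. This gives Corollary~\ref{cor:affine}.

The maps \eqref{eq:maps} are canonical, hence equivariant. By \eqref{eq:Kclass} and the projection formula, $\chi(\cM_n,\cO^{\vir}\otimes\rho^*L^{(n)})$ is the alternating character of
\[
H^\bullet\big(\Sym^nS,(\cA_D\otimes L)^{(n)}\big)=\Sym^nH^\bullet(\cA_D\otimes L).
\]
Summing over $n$ gives the plethystic exponential. In rank zero the virtual dimension is zero, so for proper $C$ virtual Riemann--Roch \cite{FG} gives $\chi(\cO^{\vir})=\deg[\cM_n]^{\vir}$. Finally, $\chi(\cO_C)-\chi(\omega|_C)=-K_S\cdot C$.
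\end{proof}

\section{Compact curves}\label{sec:compact}

We now prove Theorem~\ref{thm:compact}. Let $S$ be projective and $n\ge1$. By a dimension count, \eqref{eq:global} holds exactly when \eqref{eq:ss} degenerates at $E_2$.

Suppose first that $\rk\cE>0$. The maps \eqref{eq:maps} come from maps of complexes of sheaves, which are quasi-isomorphisms by Theorem~\ref{thm:precise}. Hence $H^\bullet(\bM_n,\cO)=\Sym^nH^\bullet(\bS,\cO)$. The only possible differential for $\bS$ starts from $H^0(\cO_S)=\BC\cdot1$, so it vanishes. This proves \eqref{eq:global}.

From now on $\rk\cE=0$. We write $N=\cO_C(C)$, so that $\omega_C=N\otimes\omega$. The kernel of each quotient of $\cE$ has Fitting support $C$. We will see that this curve nevertheless moves in the derived directions of $\bM_n$.

\subsection{Divisors}
By a \emph{divisor} on a derived scheme $W$ we mean a line bundle with a section, $\cD=(\cL,\sigma)$, or equivalently a map $W\to[\BA^1/\mathbb G_m]$. Put $\cO_\cD=\Cone(\cL^{-1}\to\cO)$ and $N_\cD=\Cone(\cO\to\cL)$. The latter is the pullback of the tangent complex of $[\BA^1/\mathbb G_m]$. For a square-zero extension of $W$ with ideal $\cJ[1]$, the deformation theory of maps \cite{TV} gives the following.
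\begin{itemize}
\item The obstruction to extending $\cD$ lies in $H^2(N_\cD\otimes\cJ)$. If it vanishes, the extensions form a torsor under $H^1(N_\cD\otimes\cJ)$.
\item Two extensions identified outside a closed set $\Xi$ have a difference class in $H^1_\Xi(N_\cD\otimes\cJ)$. Its image under the boundary map $\partial$ to $H^2_\Xi(\cJ)$ is the difference class of the underlying line bundles.
\end{itemize}

A perfect complex $\cK$ of rank zero and Tor-amplitude $[-1,0]$ has a functorial divisor $\Div\cK=(\det\cK,\sigma)$, cf.\ \cite{KM,Toda}. Indeed, the stack of such complexes is smooth, with spaces of square matrices as charts. The canonical trivialisation of the determinant on the dense locus of acyclic complexes extends uniquely to a section, given on each chart by the determinant of the matrix.

The derived Hilbert scheme of curves in $S$ parametrises divisors whose section is nonzero on each fibre. It is quasi-smooth, with tangent complex $R\Gamma(C,N)$ at $[C]$, see \cite[Lem.~3.3]{Toda}. By the existence of minimal local models \cite[Thm.~4.1]{BBJ}, the point $[C]$ has an open neighbourhood
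\[
\bY=\Spec\big(\cO(Y)\otimes\Lambda[\xi_1,\dots,\xi_m]\big),\qquad d\xi_j=\kappa_j\in\fm^2 .
\]
Here $Y$ is a smooth connected affine variety and $\fm\subset\cO(Y)$ is the ideal of $[C]$. We have $\fm/\fm^2=H^0(N)^*$, and the $\xi_j$ form a basis of $H^1(N)^*$.

Let $\cC$ be the universal divisor on $\bY\times S$. The perfect complex $\cP=R\pr_{\bY*}\cO_\cC$ has Tor-amplitude $[0,1]$. After shrinking $\bY$,
\[
\cP\simeq\big[H^0(\cO_C)\otimes\cO\xrightarrow{\ \nu\ }H^1(\cO_C)\otimes\cO\big]
\]
for a matrix $\nu$ with entries in $\fm$. The two conditions of Theorem~\ref{thm:compact} together say precisely that
\begin{equation}\label{eq:criterion}
\kappa_1=\dots=\kappa_m=0\quad\text{and}\quad\nu=0 .
\end{equation}

\subsection{The support of the kernel}
Put $X=\Sym^nC$. By Theorem~\ref{thm:main}, $\bX=(X,R\rho_*\cO_{\bM_n})$ is a derived scheme with truncation $X$. Both $\cO_X$ and $\cF=\cH^{-1}(\cO_\bX)$ are Cohen--Macaulay of dimension $n$. The map $\rho\colon\bM_n\to\bX$ satisfies $R\rho_*\cO=\cO$. By base change and the projection formula, $\rho^*$ is fully faithful on perfect complexes over every open subset of $\bX\times S$ or $\bX\times\bS$.

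Let $\cK\to\cE\to\cQ$ be the universal triangle on $\bM_n\times S$. The divisor $\Div\cK$ defines a map to the derived Hilbert scheme which sends every closed point to $[C]$. It lands in the affine derived scheme $\bY$, so it factors through a map
\[
\mu\colon\bX\to\bY .
\]

Let $\cQ'$ be the universal sheaf on $\bS\times S$. For a perfect complex $\cG$ on $W\times S$, let $\tilde\cG$ be the direct image of $\cG\otimes\cQ'$ on $W\times\bS$. It restricts to $\cG$ on $W\times S$.

The derived scheme $\bS$ is a square-zero extension of $S$ by $\omega[1]$. Serre duality gives $R\pr_{\bY*}(N_\cC\otimes\omega)=\cP^*[-1]$. Hence $H^2(N_\cC\otimes\omega)=0$, and $H^1(N_\cC\otimes\omega)$ surjects onto $H^1(N\otimes\omega)$. So we can extend $\cC$ to a divisor $\tilde\cC$ on $\bY\times\bS$ whose fibre over $[C]$ is $\Div\tilde\cE$. By full faithfulness, the difference between $\Div\tilde\cK$ and $\rho^*\mu^*\tilde\cC$ is an element
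\[
t\in H^1(\bX\times S,\mu^*N_\cC\otimes\omega)=\Hom(\mu^*\cP,\cO_\bX).
\]

Let $\cD$ be the divisor on $\bX\times\bS$ obtained by translating $\mu^*\tilde\cC$ by $t$, so that $\rho^*\cD\simeq\Div\tilde\cK$. Let $\cD_0$ be the constant family $\Div\tilde\cE$, and let $\Xi\subset X\times S$ be the set of pairs consisting of a cycle and a point of its support. The map $\tilde\cK\to\tilde\cE$ is an equivalence over the complement of $\Xi$. By full faithfulness, it identifies $\cD$ with $\cD_0$ there.

On the classical scheme $X\times S$ this identification extends uniquely across $\Xi$, because $X\times S$ is Cohen--Macaulay and $\Xi$ has codimension two. In particular $\mu|_X$ is constant. The first-order term of $\mu$ and the restriction of $t$ to $X$ are therefore maps
\[
\mu_1\colon R\Gamma(N)^*\to R\Gamma(X,\cF)[1],\qquad t_0\colon R\Gamma(\cO_C)\to R\Gamma(X,\cO_X).
\]
The cohomology groups of their targets are the rows $q=-1$ and $q=0$ of $E_2=\Sym^n\sB$.

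\begin{prop}\label{prop:first}
For $i=0,1$ there are isomorphisms
\[
e\colon H^{1-i}(N)^*\to H^i(\omega|_C),\qquad e'\colon H^i(\cO_C)\to H^i(\cO_C)
\]
such that $\mu_1=\ps\circ e$ and $t_0=\ps\circ e'$ on cohomology.
\end{prop}

\begin{proof}
The first Postnikov truncation of $\bX\times\bS$ is a square-zero extension of $X\times S$ by $\cJ[1]$, where
\[
\cJ=(\cF\boxtimes\cO_S)\oplus(\cO_X\boxtimes\omega).
\]
Let $\beta\in H^1_\Xi(\cJ\otimes N)$ be the difference class of $\cD$ and $\cD_0$. After forgetting supports, its two components are $\mu_1$ and $t_0$. This is seen by restricting to $\bX\times S$ and to $X\times\bS$.

The class $\partial\beta\in H^2_\Xi(\cJ)$ is that of a line bundle trivialised off $\Xi$. Its pullback by $\rho$ is $(\det\tilde\cQ)^{-1}$ with its canonical trivialisation. The sheaf $\cJ$ is Cohen--Macaulay of dimension $n+2$, so $\cH^0_\Xi(\cJ(C))=\cH^1_\Xi(\cJ(C))=0$. Hence $\partial$ is injective, both on local cohomology sheaves and on global groups.

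\smallskip
\emph{Step 1: the local class for $n=1$.} Here $\Xi$ is the diagonal $\Delta\subset C\times C$. The map $\bM_1\to\bCoh_1\to\bS$ factors through $\bX$. Up to a line bundle on $\bM_1$, which does not affect the determinant of a rank zero complex, $\cQ$ is the pullback of $\cQ'$. So $\partial\beta$ is pulled back from the class of $(\det\tilde\cQ')^{-1}$ on $\bS\times\bS$. The complex $\tilde\cQ'$ is symmetric in the two factors. It thus suffices to compute one component, namely the class of $(\det\cQ')^{-1}$ on $\bS\times S$.

Take \'etale coordinates $x,y$, so that $\cO_\bS=\cO_S\otimes\Lambda[\theta]$ locally. Let $\bar x,\bar y$ be the differences of the coordinates on the two factors. The standard bimodule resolution of $\BC\langle x,y,\theta\rangle$ presents $\cQ'$, near the diagonal, as the dg module on generators $g_0,g_x,g_y,g_\theta$ of degrees $0,-1,-1,-2$ with
\[
dg_x=\bar xg_0,\qquad dg_y=\bar yg_0,\qquad dg_\theta=\bar xg_y-\bar yg_x\pm\theta g_0 .
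\]
Thus $\cQ'=\Cone(\iota\colon\mathcal I\to\cO)$, where $\mathcal I=[\cO\to\cO^2]$ is the pullback of the Koszul resolution of the ideal $(\bar x,\bar y)$. The map $\iota$ is $(\bar x,\bar y)$ on $\cO^2$ and $\pm\theta$ on $\cO$.

Let $\iota_0$ be the same map with $\theta$ replaced by $0$. Off the diagonal, $\iota$ gives the canonical trivialisation of $\det\mathcal I=(\det\cQ')^{-1}$. The trivialisation given by $\iota_0$ is pulled back from $S\times S$, and so extends across the diagonal. The difference $\iota-\iota_0$ is $\pm\theta$ times the Koszul extension class. Hence the required local cohomology class is $\pm\theta/(\bar x\bar y)$.

\smallskip
\emph{Step 2: the global class for $n=1$.} Let $\cJ'$ be either summand of $\cJ$, a line bundle on $C\times S$, and let $\beta'$ be the corresponding component of $\beta$. By Step 1, $\partial\beta'$ freely generates over $\cO_\Delta$ the subsheaf of $\cH^2_\Delta(\cJ')$ killed by $(\bar x,\bar y)$. As $\partial$ is injective, $\beta'$ generates the subsheaf of $\cH^1_\Delta(\cJ'\otimes N)$ killed by $(\bar x,\bar y)$. That subsheaf is $\mathcal Ext^1_{C\times C}(\cO_\Delta,\cJ'\otimes N)$.

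We have $\cJ'\otimes N=M\boxtimes(M^{-1}\otimes\omega_C)$, with $M=\omega|_C$ or $M=\cO_C$. Grothendieck duality on the Gorenstein curve $C$ identifies the Ext sheaf with $\cO_C$. Its section $1$ maps, up to signs, to the identity in
\[
H^1\big(C\times C,M\boxtimes(M^{-1}\otimes\omega_C)\big)=\End H^0(M)\oplus\End H^1(M).
\]
So $\beta'$ acts as multiplication by a unit of $H^0(\cO_C)$. This gives the isomorphisms $e$ and $e'$, and proves the case $n=1$.

\smallskip
\emph{Step 3: arbitrary $n$.} Let $\beta^{(1)}$ be the class for $n=1$. The sum $\sum_i\pr_i^*\beta^{(1)}$ on $C^n\times S$ is $\mathfrak S_n$-invariant, so it defines an element of $H^1_\Xi(\cJ\otimes N)$. We claim that this element is $\beta$.

It suffices to compare their images under $\partial$. The part of $\Xi$ lying over cycles with a repeated point has codimension at least three in $X\times S$. As $\cJ$ is Cohen--Macaulay, we may compare these images over the locus of distinct points. There, after the \'etale base change which orders the points, $\bM_n$ is open in $\bM_1^n$ and $\cQ$ is the direct sum of the $n$ universal length one quotients. The claim follows from multiplicativity of the determinant and full faithfulness of $\rho^*$. Forgetting supports gives the proposition.
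\end{proof}

\subsection{Degeneration}
In view of \eqref{eq:criterion} and Krull's intersection theorem, the next result completes the proof of Theorem~\ref{thm:compact}.

\begin{prop}\label{prop:degen}
If \eqref{eq:criterion} holds, then \eqref{eq:ss} degenerates at $E_2$ for every $n$. Conversely, if it degenerates for a given $n$, then all $\kappa_j$ lie in $\fm^{n+1}$ and all entries of $\nu$ lie in $\fm^n$.
\end{prop}

\begin{proof}
Let $I=(\fm,\xi_1,\dots,\xi_m)\subset\cO(\bY)$. Since $\mu|_X$ is constant, $\mu^*$ gives a map $I\to R\Gamma(X,\tau_{\le-1}\cO_\bX)$. Its composite with the map to $R\Gamma(X,\cF)[1]$ is the projection $I\to I/I^2=R\Gamma(N)^*$ followed by $\mu_1$.

Assume \eqref{eq:criterion}. Then $H^\bullet(I)\to H^\bullet(I/I^2)$ and $H^\bullet(\bY,\cP)\to H^\bullet(\cO_C)$ are surjective. Applying $\mu^*$ and $t$, and using Proposition~\ref{prop:first}, we find that $\ps(h)$ is a permanent cycle for every $h\in\sB$. These classes generate $E_2$, so all differentials vanish by the Leibniz rule.

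Conversely, assume degeneration for a given $n$. Let $F^kH^i$ be the image of $H^i(X,\tau_{\le-k}\cO_\bX)$ in $H^i(\bX,\cO)$. This filtration is multiplicative, and $F^kH^i/F^{k+1}H^i=E_2^{i+k,-k}$.

Let $\sB_1=H^1(\omega|_C)\oplus H^1(\cO_C)\subset\sB$. The first summand is even and the second is odd. Any two elements of $\sB_1$ multiply to zero, since $C$ is a curve. Thus, for $l\le n$ and $h_i\in\sB_1$, the product $\ps(h_1)\cdots\ps(h_l)$ is a fixed nonzero multiple of the symmetrisation of $h_1\otimes\dots\otimes h_l\otimes1^{\otimes(n-l)}$. Hence products of power sums give injections
\begin{equation}\label{eq:inj}
\Sym^l\sB_1\hookrightarrow E_2\qquad(l\le n).
\end{equation}

The ring map $\mu^*\colon\cO(Y)\to H^0(\bX,\cO)$ sends $\fm^k$ into $F^kH^0$. By Proposition~\ref{prop:first} and \eqref{eq:inj}, the induced map $\fm^k/\fm^{k+1}\to E_2^{k,-k}$ is injective for $k\le n$. But $\mu^*\kappa_j=0$, because $\kappa_j=d\xi_j$. Therefore $\kappa_j\in\fm^{n+1}$.

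Let $\eta_l\in H^1(\bY,\cP)$ be the classes given by a basis of $H^1(\cO_C)$. Each column of $\nu$ gives a relation $\sum_l\nu_{lj}\eta_l=0$, and so
\[
\sum_l\mu^*(\nu_{lj})\,t(\eta_l)=0\quad\text{in }H^1(\bX,\cO).
\]
Suppose that the least order of vanishing in this column is $k<n$. The image of the left side in $E_2^{k+1,-k}$ comes from a nonzero element of $\Sym^kH^1(\omega|_C)\otimes H^1(\cO_C)$. This contradicts \eqref{eq:inj}, so the entries of $\nu$ lie in $\fm^n$.
\end{proof}

\subsection{Example: an obstructed elliptic curve}\label{sec:example}
We use the classical obstructed curve of Severi and Zappa, see \cite[Lecture~22]{Mum}. Let $U$ be the non-split extension of $\cO$ by $\cO$ on an elliptic curve. Let $S$ be the ruled surface of lines in $U$, and let $C\subset S$ be the section given by $\cO\subset U$.

Deformations of $C$ correspond to deformations of this line subbundle. Let $u$ be a local coordinate at the origin of $\mathrm{Pic}^0$, and let $M_u$ be the universal line bundle. The Fourier--Mukai transform of $U$ is a non-split self-extension of a skyscraper sheaf. So near $u=0$ the complex $R\Hom(M_u,U)$ is $[\cO\xrightarrow{u^2}\cO]$, and the Hilbert scheme at $[C]$ is $\Spec\BC[u]/(u^2)$.

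Take $\cE=\cO_C$. The classical Quot scheme is the smooth variety $\Sym^nC$, and $\omega|_C$ is trivial, so $\sB$ has dimension four. Since $\kappa_1$ vanishes to order exactly two, Proposition~\ref{prop:degen} gives
\[
\dim H^\bullet(\bM_n,\cO)<\dim\Sym^n\sB=4n\qquad\text{for every }n\ge2 .
\]

\end{document}
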